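\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result}{Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\E}{\mathcal{E}_{\Rk}}
\newcommand{\Efp}{\mathcal{E}_{\Rk}^{\mathrm{fp}}}
\newcommand{\K}{\mathrm{K}_0}
\newcommand{\pairs}{\{\leq_P\}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\seg}[1]{{\langle #1\rangle}}
\newcommand{\lhk}[1]{{\langle #1\langle}}
\newcommand{\uhk}[1]{{\rangle #1\rangle}}
\newcommand{\cI}{\mathcal{I}}
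\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Signed Barcodes and the Rank-Exact Grothendieck Group via Mayer--Vietoris Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botnan, Oppermann and Oudot proved that, over a finite poset, the rank invariant identifies the Grothendieck group of the rank-exact structure with the group of integer functions on comparable pairs, and that segments, lower hooks and upper hooks each give a basis. Their proof goes through finite relative projective resolutions. We give a short proof of the full statement that uses only linear algebra. Every module is either a direct sum of copies of one segment module, or is related to three smaller modules by an explicit rank-exact Mayer--Vietoris sequence. The theorem follows by induction on the dimension.
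\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $P$ be a poset and $\kk$ a field. By a \emph{(persistence) module} we mean a functor $M$ from $P$ to finite-dimensional $\kk$-vector spaces, and $\rep P$ is the category of modules. The \emph{rank invariant}~\cite{CZ} of $M$ is the function
\[ \Rk M(s,t)=\rank\,[M(s)\to M(t)] \]
on the set $\pairs$ of pairs $s\leq t$. A convex subset $I\subseteq P$ has an indicator module $\kk_I$, equal to $\kk$ on $I$ and to $0$ elsewhere, with identity maps inside $I$. Three families of convex subsets will concern us:
\begin{align*}
\seg{a,b}&=\{p\in P\mid a\leq p\leq b\}, && a\leq b \text{ in } P && \text{(segments)},\\
\lhk{a,b}&=\{p\in P\mid a\leq p,\ b\not\leq p\}, && a<b \text{ in } P\cup\{\infty\} && \text{(lower hooks)},\\
\uhk{a,b}&=\{p\in P\mid p\leq b,\ p\not\leq a\}, && a<b \text{ in } P\cup\{-\infty\} && \text{(upper hooks)}.
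\end{align*}
When $P$ is finite, $\Rk M$ is in a unique way an integer combination of the functions $\Rk\kk_{\seg{a,b}}$. The coefficients form the \emph{signed barcode} of Botnan, Oppermann and Oudot~\cite{BOO}.

\subsection{Rank-exact sequences}
The main theorem of~\cite{BOO} says that this numerical identity comes from exact sequences of modules. A short exact sequence $0\to L\to M\to N\to 0$ is \emph{rank-exact} if $\Rk M=\Rk L+\Rk N$. Let $\E$ be the class of these sequences. Its Grothendieck group $\K(\E)$ has a generator $[M]$ for each isomorphism class of modules, and a relation $[M]=[L]+[N]$ for each rank-exact sequence. By construction, $\Rk$ induces a homomorphism on this group.

\begin{result}[{\cite[Section~4.2]{BOO}; Theorem~\ref{thm:main} below}]
For every finite poset $P$, the homomorphism $\Rk\colon\K(\E)\to\Z^{\pairs}$ is bijective. The classes of the segment modules form a basis of $\K(\E)$, as do those of the lower hook modules and those of the upper hook modules.
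\end{result}

Surjectivity is a statement about a triangular matrix. The difficulty is injectivity: $\rep P$ is in general of wild type, and one must produce enough rank-exact sequences to reduce an arbitrary module to one of the three families. In~\cite{BOO} these sequences come from relative homological algebra, in four steps.
\begin{enumerate}
\item Rank-exactness is expressed through $\operatorname{Hom}$ functors out of hook modules, so that~\cite{DRSS} applies.
\item The theory of Auslander and Solberg~\cite{AS} identifies the relative projectives and shows that there are enough of them.
\item Relative projective covers yield minimal resolutions.
\item A computation of the morphisms between hook modules shows that minimal resolutions terminate.
\end{enumerate}

We replace all four steps by one sequence. Take a minimal point $a$ of the support of $M$. Let $A$ be the submodule generated by $M(a)$, and let $B$ be the submodule obtained by replacing $M(a)$ with zero. Then
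\[ 0\to A\cap B\to A\oplus B\to M\to 0 \]
is rank-exact, and it expresses $[M]$ through smaller modules unless $A=M$. There is a dual reduction at a maximal point $b$. If neither reduction makes progress, then $M$ is a sum of copies of $\kk_{\seg{a,b}}$. Thus we reach the segments directly, and the hooks enter only at the end, through a change of basis in $\Z^{\pairs}$.

\subsection{Related work}
The theorem and the notions in its statement are due to~\cite{BOO}. Blanchette, Br\"ustle and Hanson~\cite{BBH,BBH2} compute relative Grothendieck groups for more general families of relative projectives, including the hooks. They use projectivization and the finite global dimension of an endomorphism algebra. Amiot, Br\"ustle and Hanson~\cite{ABH} explain the hooks as Kan extensions from two-element chains, and construct bases for the images of invariants that generalize the rank invariant. The triangularity argument that we use is standard, and appears there as well. All the proofs of injectivity that we know of rest on finite relative resolutions.

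The closest precedents for our sequence are in~\cite{BOO} itself. Section~5.2 of that paper uses rank-exact Mayer--Vietoris sequences of \emph{indicator} modules to pass from hooks to rectangles, once the theorem is known. An example in its Section~4.2 reduces one particular module to segments by two explicit sequences. Our contribution is to show that a Mayer--Vietoris reduction is available for arbitrary modules, and that it suffices to prove the theorem. Cutting a module along its support is also the method of Grady and Schenfisch~\cite{GS} for the $K$-theory of the ordinary exact structure. For the rank-exact structure they quote~\cite{BOO}.

\subsection{Outline of the paper}
Section~\ref{sec:main} contains the whole proof, which relies on no outside result. Section~\ref{sec:semilattice} deduces the version for finitely presented modules over upper semi-lattices such as $\mathbb{R}^d$. Section~\ref{sec:discussion} discusses the reach of the method. Appendix~\ref{sec:appendix}, which is independent of the rest, gives condensed proofs of the companion existence and uniqueness results for generalized rank decompositions.

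\section{Rank-exact sequences and segment modules}
\label{sec:main}

In this section we first record some formal properties of $\E$, and then prove the theorem.

\subsection{The rank-exact category}
Split sequences are rank-exact, so $[M\oplus N]=[M]+[N]$. We write $D$ for pointwise vector space duality between $\rep P$ and $\rep P^{\op}$. It is exact, satisfies $DDM\cong M$, and preserves the support $\supp M=\{p\mid M(p)\neq0\}$. A linear map and its transpose have the same rank, so $D$ also preserves rank-exact sequences.

The next fact, from~\cite{BOO}, only justifies the term ``exact structure'' and will not be used. We include a direct proof for completeness.

\begin{lemma}
The class $\E$ makes $\rep P$ an exact category.
\end{lemma}

\begin{proof}
The functor $Z_{s,t}M=\ker[M(s)\to M(t)]$ is left exact, and $\dim Z_{s,t}M=\dim M(s)-\Rk M(s,t)$. Hence an epimorphism $f$ ends a rank-exact sequence if and only if every $Z_{s,t}f$ is surjective. Such epimorphisms include the identities and are closed under composition. They are closed under pull-back because $Z_{s,t}$ preserves pull-backs. Applying $D$ gives the axioms for monomorphisms.
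\end{proof}

\subsection{Finite posets}
\label{sec:finite}
Assume now that $P$ is finite.

\begin{lemma}\label{lem:MV}
Let $A,B\subseteq M$ be submodules such that, for each $s\in P$, we have $A(s)=M(s)$ or $B(s)=M(s)$. Then the sequence
\begin{equation}\label{eq:MV}
0\to A\cap B\xrightarrow{\;x\mapsto(x,-x)\;}A\oplus B\xrightarrow{\;(x,y)\mapsto x+y\;}M\to0
\end{equation}
is rank-exact.
\end{lemma}

\begin{proof}
It is exact because $A+B=M$. Fix $s\leq t$. For a submodule $N\subseteq M$, the number $\Rk N(s,t)$ is the dimension of the image of $N(s)$ in $M(t)$, so it depends only on the subspace $N(s)$. By hypothesis, the subspaces $A(s)$ and $B(s)$ are, in some order, $M(s)$ and $(A\cap B)(s)$. Therefore $\Rk A+\Rk B=\Rk M+\Rk(A\cap B)$ at $(s,t)$.
\end{proof}

\begin{proposition}\label{prop:generate}
The classes $[\kk_{\seg{a,b}}]$ generate $\K(\E)$.
\end{proposition}

\begin{proof}
We show that $[M]$ lies in their span, by induction on the total dimension $\sum_p\dim M(p)$. We may assume $M\neq0$. Choose a minimal element $a$ and a maximal element $b$ of $\supp M$, and put
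\[
A(p)=\begin{cases}\im[M(a)\to M(p)]&\text{if }p\geq a,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
B(p)=\begin{cases}M(p)&\text{if }p\neq a,\\0&\text{if }p=a.\end{cases}
\]
Then $A$ is a submodule, and so is $B$, because $M$ vanishes strictly below $a$. They satisfy the hypothesis of Lemma~\ref{lem:MV}, and $B\neq M$. Say that $M$ is \emph{generated at $a$} if $A=M$.

If $M$ is not generated at $a$, then $[M]=[A]+[B]-[A\cap B]$, and all three modules on the right are smaller than $M$. We conclude by induction.

If $DM$ is not generated at $b$, we form the same sequence for $DM$ and $b$, over $P^{\op}$, and dualize it. This again expresses $[M]$ through three smaller modules, and we conclude by induction.

In the remaining case $\supp M\subseteq\seg{a,b}$, so $a\leq b$. Moreover, for every $p\in\seg{a,b}$, the map $M(a)\to M(p)$ is surjective and the map $M(p)\to M(b)$ is injective. In particular $M(a)\to M(b)$ is injective. It factors through each $M(a)\to M(p)$ with $p\in\seg{a,b}$, so these maps are bijective. They commute with the structure maps, and so define an isomorphism $M(a)\otimes\kk_{\seg{a,b}}\cong M$. Thus $[M]=\dim M(a)\cdot[\kk_{\seg{a,b}}]$.
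\end{proof}

\begin{theorem}\label{thm:main}
For every finite poset $P$, the map $\Rk\colon\K(\E)\to\Z^{\pairs}$ is an isomorphism, and each of the families
\[
\bigl([\kk_{\seg{a,b}}]\bigr)_{a\leq b\text{ in }P},\qquad
\bigl([\kk_{\lhk{a,b}}]\bigr)_{a<b\text{ in }P\cup\{\infty\}},\qquad
\bigl([\kk_{\uhk{a,b}}]\bigr)_{a<b\text{ in }P\cup\{-\infty\}}
\]
is a basis of $\K(\E)$.
\end{theorem}

\begin{proof}
For any finite poset $X$, the indicator functions of the principal down-sets form a basis of $\Z^X$, since their matrix is unitriangular in a linear extension of $X$. The same holds for the principal up-sets. We apply this to two orders on $X=\pairs$.

First order the pairs by inclusion of their segments. The function $\Rk\kk_{\seg{a,b}}$ is the indicator of $\{(s,t)\mid a\leq s\leq t\leq b\}$, which is the down-set of $(a,b)$. So $\Rk$ sends the generating family of Proposition~\ref{prop:generate} to a basis. Hence that family is a basis and $\Rk$ is an isomorphism.

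Next order the pairs componentwise. The indicators $e_{a,b}$ of the up-sets $\{(s,t)\in\pairs\mid a\leq s,\ b\leq t\}$, for $a\leq b$, form a basis. Two points $s\leq t$ both lie in $\lhk{a,b}$ exactly when $a\leq s$ and $b\not\leq t$. Thus
\[
\Rk\kk_{\lhk{a,\infty}}=e_{a,a},\qquad\qquad \Rk\kk_{\lhk{a,b}}=e_{a,a}-e_{a,b}\quad(a<b\text{ in }P).
\]
This substitution is invertible over $\Z$, so the lower hooks give a basis. The upper hooks of $P$ are the lower hooks of $P^{\op}$, so applying $D$ gives the last basis.
\end{proof}

\begin{example}
Let $P=\{x,y,z,w\}$, with $x,y<z<w$ and $x,y$ incomparable. Let $M(z)=\kk^2$, let $M(x)$ and $M(y)$ be its two coordinate axes, and let $M(z)\to M(w)=\kk$ be the sum of the coordinates. For $a=x$ we find
\[ A\cong\kk_{\seg{x,w}},\qquad B\cong\kk_{\seg{y,w}}\oplus\kk_{\seg{z,z}},\qquad A\cap B\cong\kk_{\seg{z,w}}. \]
A single sequence~\eqref{eq:MV} therefore displays the signed barcode of $M$. Its three positive bars form the middle term, and its negative bar is the kernel.
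\end{example}

\section{Application to multi-parameter persistence}
\label{sec:semilattice}

Let $P$ be a poset in which any two elements have a join, for instance $\mathbb{R}^d$. A module is \emph{finitely presented} if it is the cokernel of a map between finite sums of modules $\kk_{\lhk{a,\infty}}$. Let $\K(\Efp)$ be the Grothendieck group of the finitely presented modules and their rank-exact sequences. The passage from finite posets to $P$ follows~\cite[Section~4.3]{BOO}, except that we transport relations instead of resolutions.

\begin{corollary}
The classes of the lower hook modules form a basis of $\K(\Efp)$, and $\Rk$ is injective on this group.
\end{corollary}

\begin{proof}
Given a finitely presented $M$, choose a finite join-closed subset $Q\subseteq P$ containing the indices $a$ that occur in a presentation. For $p\in P$, let $\lfloor p\rfloor$ be the largest element of $\{q\in Q\mid q\leq p\}$, if this set is non-empty. Define $F\colon\rep Q\to\rep P$ by $FN(p)=N(\lfloor p\rfloor)$, and $FN(p)=0$ when $\lfloor p\rfloor$ is undefined.

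The functor $F$ is exact. It preserves rank-exact sequences, since $\Rk FN(s,t)$ equals $\Rk N(\lfloor s\rfloor,\lfloor t\rfloor)$ if $\lfloor s\rfloor$ is defined, and $0$ otherwise. For $q\in Q$, we have $q\leq p$ if and only if $\lfloor p\rfloor$ is defined and $q\leq\lfloor p\rfloor$. So $F$ sends each lower hook module of $Q$ to the lower hook module of $P$ with the same endpoints, and it sends a presentation over $Q$ to the presentation over $P$ with the same matrix. Hence $F$ takes finitely presented values, and $M\cong F(M|_Q)$. Theorem~\ref{thm:main}, applied to $Q$, now shows that $[M]$ is a combination of lower hooks.

Any finitely many lower hooks have linearly independent rank invariants: restrict them to the finite subposet formed by their endpoints in $P$, and apply Theorem~\ref{thm:main}. Both claims follow.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Fewer relations}
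Section~\ref{sec:finite} uses only split sequences, the sequences~\eqref{eq:MV}, and the duals of such sequences over $P^{\op}$. It therefore applies equally to the group presented by these relations alone. So, over a finite poset, any invariant with values in an abelian group that is additive on these sequences is a linear function of the rank invariant.

\subsection{Other coefficients}
Let $P$ be finite, and let $\cC$ be an essentially small abelian category whose objects have finite length. In the spirit of Patel~\cite{Patel}, define $\Rk M(s,t)$, for $M\colon P\to\cC$, to be the class in $\K(\cC)$ of the image of $M(s)\to M(t)$. Define $\E$ and $\K(\E)$ as before. The proofs of Lemma~\ref{lem:MV} and Proposition~\ref{prop:generate} go through with length in place of dimension, and with passage to $\cC^{\op}$ in place of $D$. They show that $\K(\E)$ is generated by the functors $V_{\seg{a,b}}$ that are constant with value $V\in\cC$ on a segment and zero elsewhere.

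Since $V\mapsto V_{\seg{a,b}}$ sends short exact sequences to rank-exact ones, we obtain a surjection $\K(\cC)^{\pairs}\to\K(\E)$. Its composite with $\Rk$ is unitriangular, so $\Rk\colon\K(\E)\to\K(\cC)^{\pairs}$ is an isomorphism. This covers coefficient categories without non-zero projectives, such as finite abelian groups.

\subsection{Rank-exact resolutions}
The existence of finite rank-exact resolutions by hook modules is a separate theorem of~\cite{BOO}, which we neither use nor reprove. Minimal resolutions carry more information than classes in $\K(\E)$, and that information is essential for the bottleneck stability theorem of~\cite{BOOS}.

\begin{thebibliography}{99}

\bibitem{ABH} C.~Amiot, T.~Br\"ustle, and E.~J. Hanson. Invariants of persistence modules defined by order-embeddings. arXiv:2402.09190.

\bibitem{AS} M.~Auslander and \O.~Solberg. Relative homology and representation theory~I. \emph{Comm. Algebra} 21 (1993), 2995--3031.

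\bibitem{BBH} B.~Blanchette, T.~Br\"ustle, and E.~J. Hanson. Homological approximations in persistence theory. \emph{Canad. J. Math.}, doi:10.4153/S0008414X22000657. arXiv:2112.07632.

\bibitem{BBH2} B.~Blanchette, T.~Br\"ustle, and E.~J. Hanson. Exact structures for persistence modules. arXiv:2308.01790.

\bibitem{BOO} M.~B. Botnan, S.~Oppermann, and S.~Oudot. Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions. \emph{Found. Comput. Math.} 25 (2025), 1815--1874. arXiv:2107.06800.

\bibitem{BOOS} M.~B. Botnan, S.~Oppermann, S.~Oudot, and L.~Scoccola. On the bottleneck stability of rank decompositions of multi-parameter persistence modules. \emph{Adv. Math.} 451 (2024), 109780.

\bibitem{CZ} G.~Carlsson and A.~Zomorodian. The theory of multidimensional persistence. \emph{Discrete Comput. Geom.} 42 (2009), 71--93.

\bibitem{CKM} N.~Clause, W.~Kim, and F.~M\'emoli. M\"obius invertibility of rank invariants. arXiv:2611.20463.

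\bibitem{DRSS} P.~Dr\"axler, I.~Reiten, S.~O. Smal\o, and \O.~Solberg, with an appendix by B.~Keller. Exact categories and vector space categories. \emph{Trans. Amer. Math. Soc.} 351 (1999), 647--682.

\bibitem{GS} R.~Grady and A.~Schenfisch. $K$-theory of multiparameter persistence modules: additivity. \emph{Proc. Amer. Math. Soc. Ser.~B} 11 (2024), 63--74.

\bibitem{KM} W.~Kim and F.~M\'emoli. Generalized persistence diagrams for persistence modules over posets. \emph{J. Appl. Comput. Topol.} 5 (2021), 533--581.

\bibitem{Patel} A.~Patel. Generalized persistence diagrams. \emph{J. Appl. Comput. Topol.} 1 (2018), 397--419.

\end{thebibliography}

\appendix
\section{Generalized rank decompositions}
\label{sec:appendix}

For completeness we prove the existence and uniqueness results of~\cite[Section~2]{BOO}, which extend work of Kim and M\'emoli~\cite{KM}. The use of a maximal interval for uniqueness and the recursion for existence are taken from~\cite{BOO}; we only shorten the arguments. See~\cite{CKM} for the question of existence without finiteness assumptions.

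Let $P$ be any poset. An \emph{interval} is a non-empty, convex, connected subset $I\subseteq P$. For a functor $M$ from $P$ to arbitrary vector spaces, $\Rk_IM\in\mathbb{N}\cup\{\infty\}$ is the rank of the canonical map $\varprojlim M|_I\to\varinjlim M|_I$. This map sends a compatible family $(x_p)_{p\in I}$ to the class of $x_p$, which by connectedness does not depend on $p$. For a multiset $\cR$ of intervals, put $\kk_\cR=\bigoplus_{R\in\cR}\kk_R$.

\begin{lemma}\label{lem:count}
$\Rk_I\kk_\cR$ is the number of members of $\cR$ that contain $I$.
\end{lemma}

\begin{proof}
Fix $p\in I$. The components $x^R$ of a compatible family $x$ are compatible families, and $x_p=\sum_Rx_p^R$ is a finite sum. If there is a point $q\in I\setminus R$, then $x^R_p$ has the same class as $x^R_q=0$. So the image of the canonical map is contained in the span of the classes of the vectors $1\in\kk_R(p)$ with $R\supseteq I$. These classes are the images of constant families. They are linearly independent because colimits commute with direct sums and $\varinjlim\kk_R|_I=\kk$ for $R\supseteq I$.
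\end{proof}

Fix a collection $\cI$ of intervals, ordered by inclusion. Let $\widehat{\cI}\supseteq\cI$ consist of the unions of its non-empty directed subfamilies. Call a multiset in $\widehat{\cI}$ \emph{admissible} if each $I\in\cI$ lies in only finitely many of its members. A \emph{rank decomposition} of $r\colon\cI\to\Z$ is a pair $(\cR,\cS)$ of admissible multisets with $r(I)=\Rk_I\kk_\cR-\Rk_I\kk_\cS$ for all $I\in\cI$. It is \emph{minimal} if $\cR$ and $\cS$ are disjoint. We write $+$ for the sum of multisets.

\begin{theorem}
Let $r\colon\cI\to\Z$.
\begin{enumerate}
\item If $r$ has a rank decomposition, then it has exactly one minimal rank decomposition $(\cR^*,\cS^*)$, and every rank decomposition of $r$ has the form $(\cR^*+\cT,\cS^*+\cT)$.
\item Suppose that the segments of the poset $\cI$ are finite, and that each $I\in\cI$ lies in only finitely many $J\in\cI$ with $r(J)\neq0$. Then $r$ has a minimal rank decomposition with members in $\cI$.
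\end{enumerate}
\end{theorem}

\begin{proof}
(1) We first show that admissible multisets $\cR,\cR'$ with the same ranks on $\cI$ are equal. By Lemma~\ref{lem:count} we may cancel common members and assume that they are disjoint. Suppose that $\cR+\cR'$ is non-empty. By admissibility it has a maximal member $J$, say $J\in\cR$. Write $J=\bigcup X$ with $X\subseteq\cI$ directed, and choose $I\in X$ lying in as few members of $\cR+\cR'$ as possible. A member that contains $I$ then contains every larger element of $X$. By directedness it contains $J$, so it equals $J$. Hence $\Rk_I\kk_\cR>0=\Rk_I\kk_{\cR'}$, a contradiction.

Cancelling common members in a rank decomposition of $r$ gives a minimal one, $(\cR^*,\cS^*)$. For any rank decomposition $(\cR,\cS)$ of $r$, the previous paragraph gives $\cR+\cS^*=\cR^*+\cS$. As $\cR^*$ and $\cS^*$ are disjoint, $(\cR,\cS)=(\cR^*+\cT,\cS^*+\cT)$ for some $\cT$. This pair is minimal only if $\cT$ is empty.

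(2) Let $\cD\subseteq\cI$ be the down-set generated by the support of $r$. By the hypotheses, each $I\in\cI$ lies in a finite number of members of $\cD$. By induction on this number, define
\[ \alpha_I=r(I)-\sum_{J\in\cD,\ J\supsetneq I}\alpha_J. \]
Then $\alpha$ vanishes outside $\cD$, and $r(I)=\sum_{J\supseteq I}\alpha_J$ for all $I\in\cI$. By Lemma~\ref{lem:count}, the positive and negative parts of $\alpha$ are the multiplicities of a minimal rank decomposition of $r$.
\end{proof}

\end{document}
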